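\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ccr}{\mathcal{C}_r}
\newcommand{\Ccl}{\mathcal{C}_l}
\newcommand{\Ccrl}{\mathcal{C}_{r/l}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
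\newcommand{\T}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Uq}{\mathcal{U}_q(\mathfrak{gl}(1|1))}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Lot}{\otimes^{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Kos}{Kos}

\title[Ozsv\'ath--Szab\'o's theory and the Reshetikhin--Turaev functor]{On Ozsv\'ath and Szab\'o's bordered theory as a categorification of the $\mathfrak{gl}(1|1)$ Reshetikhin--Turaev functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Ozsv\'ath--Szab\'o's bordered theory for knot Floer homology categorifies the Reshetikhin--Turaev functor of $\Uq$ on all oriented tangles, including those with closed components. To each tensor product of the vector representation and its dual we associate a triangulated category of dg modules whose Grothendieck group is an integral form of that representation. Tangles act by exact functors, and these commute with functors categorifying both $E$ and $F$. With multiple gradings, the tangle functors decategorify exactly to Viro's maps. We also confirm Manion's expectation that every compact object over the relevant algebras is represented by a finitely generated bounded Type D structure.
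\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Ozsv\'ath--Szab\'o's theory and $\Uq$}

In \cite{OSz}, Ozsv\'ath and Szab\'o attach a dg algebra $\B(n,\Sc)$ over $\F=\F_2$ to $n$ oriented points on a line, where $\Sc$ is the set of upward points. They attach a DA bimodule to each crossing, maximum, and minimum. Manion \cite{Man} studied two truncations $\Ccr(n,\Sc)$ and $\Ccl(n,\Sc)$, each with $2^n$ elementary idempotents; we write $\Ccrl(n,\Sc)$ for either one.

Let $V$ be the vector representation of $\Uq$, and let $V^{\otimes\Sc}$ be the tensor product with a factor $V$ for each upward point and $V^*$ for each downward point. The main theorem of \cite{Man} says that graded counts of the generators of the bimodule for an elementary tangle $\Gamma$ are the matrix entries, in suitable bases, of the Reshetikhin--Turaev map of $\widetilde\Gamma$. Here $\widetilde\Gamma$ is $\Gamma$ turned over, with its orientations reversed. With multiple gradings one obtains the maps of Viro \cite{Viro}, up to scalars.

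\subsection{Decategorification}

Three things separate this theorem from a categorification of the Reshetikhin--Turaev functor.

First, the Grothendieck group is computed in \cite{Man} for the homotopy category $\D^b$ of finitely generated bounded Type D structures. Whether $\D^b$ is the whole compact derived category $\D_c$ is left open \cite[Section 5.3]{Man}.

Second, the Type D structure of a maximum need not be compact \cite[Section 5.2]{Man}. The maps for maxima and minima are therefore defined there by a formula, on the Grothendieck group of an auxiliary category of semisimple modules, and are not obtained from functors on that category. Closed components are excluded.

Third, the Grothendieck group is identified with $V^{\otimes\Sc}$ only as a vector space. Later work \cite{LM,CM} supplies part of the quantum group action when $\Sc=\varnothing$.

We address all three points, for all $n$ and $\Sc$.

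\subsection{Main results; related work; outline}

The results hold for single and multiple Alexander gradings. We state them here mainly for the single grading, with $q=t^{1/2}$.

\begin{theorem}[cf. Theorem \ref{CompactThm}]\label{IntroA}
The inclusion $\D^b(\Ccrl(n,\Sc))\to\D_c(\Ccrl(n,\Sc))$ is an equivalence. In particular, $K_0(\D_c(\Ccrl(n,\Sc)))$ is free of rank $2^n$ over $\Z[q^{\pm1}]$.
\end{theorem}

\begin{theorem}[cf. Corollary \ref{LatticeCor}, Theorem \ref{TangleThm}]\label{IntroB}
There are full triangulated subcategories $\T(n,\Sc)$ of the derived categories of $\Ccrl(n,\Sc)$ with the following properties.
\begin{enumerate}
\item $\T(n,\Sc)$ contains every finitely generated Type D structure, bounded or not. Its Grothendieck group is free of rank $2^n$ over $\Z[q^{\pm1}]$.
\item Every oriented tangle $\Gamma$, possibly with closed components, gives an exact functor $\Phi_\Gamma$ between these categories. Up to isomorphism, $\Phi_\Gamma$ is an isotopy invariant and respects composition. For an elementary tangle it extends the box tensor product with Ozsv\'ath--Szab\'o's bimodule on $\D^b$.
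\item On Grothendieck groups, $\Phi_\Gamma$ induces the Reshetikhin--Turaev map of $\widetilde\Gamma$. With multiple gradings it induces Viro's map, with no scalar correction.
\end{enumerate}
\end{theorem}

\begin{theorem}[cf. Theorems \ref{RelationThm}, \ref{CommuteThm}, \ref{ActionThm}]\label{IntroC}
For the algebras $\Ccr(n,\Sc)$, there are exact endofunctors $\sE,\sF$ of $\T(n,\Sc)$ that commute with every $\Phi_\Gamma$ up to natural isomorphism. They induce $E$ and $(q-q^{-1})K^{-1}F$ on Grothendieck groups. They square to zero, and there are distinguished triangles of bimodules
\[
\sJ\to\mathrm{Id}\to\sF\sE\to\sJ[1],\qquad
\sE\sF\to\sJ\to\sK^{-2}\to\sE\sF[1],
\]
where $\sK^{-2}$ is a grading shift. A direct sum of shifts of $\sF$ induces $F$ itself.
\end{theorem}

These are ordinary Grothendieck groups, with no completion and no added relations. The categories $\T(n,\Sc)$ are not closed under direct summands. Proposition \ref{SharpProp} shows that this cannot be avoided: thick subcategories preserved by the tangle functors never have nonzero free Grothendieck groups. We do not study coherence of the natural isomorphisms, or maps for tangle cobordisms.

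\subsubsection{Related work}

For $\Sc=\varnothing$, Theorem \ref{IntroA} is standard, and the bimodules $\sE$ and $\sF$ are due to Lauda and Manion \cite{LM}, in different conventions. They proved that these bimodules square to zero and computed their decategorifications; see also \cite{MR}. Chang and Manion \cite{CM} proved that the dot-removal bimodule $\sE$ commutes with the crossing bimodules on two downward strands. They expected the same for more strands and other orientations. Theorem \ref{IntroC} proves this up to quasi-isomorphism over $\Ccr(n,\Sc)$, for both generators and all tangles.

The triangles in Theorem \ref{IntroC} lift the relation $EF+FE=1-T$ of Tian \cite{Tian}, whose categorification does not include tangles. Ellis, Petkova, and V\'ertesi \cite{EPV} categorify $E$, $F$, and tangle maps using tangle Floer homology. Their representation has an extra tensor factor, and $EF+FE=0$ on it.

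We use several known ideas. Section \ref{StandardSect} is an explicit form of the affine quasi-hereditary structure and smoothness found by Lauda, Licata, and Manion \cite{LLM}. Lemma \ref{DevissageLemma} is a graded instance of the d\'evissage of Burklund and Levy \cite{BL}. Our completed tensor product is built from the usual cohomology operators over a Koszul complex, as in \cite{AB}, and Lemma \ref{SmoothLemma}(2) is familiar from \cite{Pos}.

\subsubsection{Outline}

Section \ref{AlgSect} describes the algebras and proves Theorem \ref{IntroA}. Section \ref{TensorSect} constructs the completed tensor product and the categories $\T(n,\Sc)$. Section \ref{TangleSect} compares this product with the box tensor product and proves Theorem \ref{IntroB}. Section \ref{ActionSect} proves Theorem \ref{IntroC}. The facts we quote about the tangle bimodules are collected in Sections \ref{InputSect} and \ref{MoreInputSect}.

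\section{The algebras and their compact derived categories}\label{AlgSect}

\subsection{Algebras and gradings}

Consider lines $1,\dots,n$ and regions $0,\dots,n$, where line $j$ separates regions $j-1$ and $j$. A \emph{state} is a set $\x$ of regions. The other regions $h_0<\dots<h_m$ are its \emph{holes}. For $1\le s\le m$, the $s$th \emph{gap} of $\x$ is the set of lines $(h_{s-1},h_s]$. Let $\alpha_\x(j)$ be the number of holes less than $j$, so that the $s$th gap is $\alpha_\x^{-1}(s)$.

For states of equal size, a \emph{monomial} is a symbol
\[
\Ib_\x L^aR^b\Ib_\y,\qquad a,b\in\Z_{\ge0}^n,\quad b-a=\alpha_\y-\alpha_\x .
\]
Its \emph{weight} is $w=(a+b)/2$. Line $j$ is \emph{free} if $a_j=b_j=0$; in that case $\alpha_\x(j)=\alpha_\y(j)$.

The algebra $\B(n)$ has a basis consisting of the monomials in which every gap of $\x$ contains a free line. All other monomials are zero. Monomials with matching idempotents multiply by adding exponents. This restates the description by generating intervals in \cite[Section 3.2]{OSz}: those intervals are the intersections of corresponding gaps of $\x$ and $\y$, and the states are far exactly when one such intersection is empty.

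The ring $P=\F[U_1,\dots,U_n]$ acts centrally, with $U_j$ raising $a_j$ and $b_j$ by one. Write $f_{\x,\y}$ for the monomial with smallest exponents. Let $o$ be the anti-automorphism that fixes idempotents and exchanges $L_j$ with $R_j$. Set
\[
\B(n,\Sc)=\B(n)\otimes_P\Kos_\Sc,\qquad \Kos_\Sc=P\otimes\Lambda[C_i:i\in\Sc],\qquad \partial C_i=U_i,
\]
where $C_i$ has the same weight as $U_i$. The algebras $\Ccr(n,\Sc)$ and $\Ccl(n,\Sc)$ are the truncations to states with $0\notin\x$ and $n\notin\x$, respectively.

Our homological degree is minus the Maslov degree, so differentials raise it by one. It equals $2\sum_{i\in\Sc}w_i$ minus the number of factors $C_i$.

We treat all Alexander gradings together. Let $G$ be a lattice in a finite-dimensional rational vector space with a linear functional $|\cdot|$. Each point, and each component of a tangle, receives a \emph{color} $g\in G$ with $|g|=1$. We require $(g+g')/4\in G$ for all colors $g,g'$ in use. Put $\epsilon_j=1$ for $j\in\Sc$ and $\epsilon_j=-1$ otherwise. An element of weight $w$ has Alexander degree $-\sum_j\epsilon_jw_jg_j$. In particular, the bidegrees of $C_i$ and of $U_j$ for $j\notin\Sc$ are
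\begin{equation}\label{DegreeEqn}
\deg C_i=(1,-g_i),\qquad \deg U_j=(0,g_j).
\end{equation}
We write $t^g\in\Z[G]$ for the operation of raising Alexander degrees by $g$. The single grading is the case $G=\frac12\Z$ with all colors equal to $1$. The multiple gradings of \cite{Man} are the cases $G=H^0(Y;\frac14\Z)$ and $G=H^1(W,\partial W;\frac14\Z)$, where each point of $Y$ or component of $W$ is colored by its own class.

Reflection exchanges $\Ccr$ and $\Ccl$. In the rest of this section we therefore take $A=\Ccr(n,\Sc)$, so that $h_0=0$. Let $A_0\subset A$ be the span of the monomials without factors $C_i$, and let $Q_\x=A\Ib_\x$. We identify Type D structures with their associated dg modules.

\subsection{Standard modules}\label{StandardSect}

Order the states totally, so that the sum of the holes is nondecreasing. For states of equal size, write $\z\prec\x$ if the $s$th hole of $\z$ lies in the $s$th gap of $\x$ for every $s\ge1$. Then $\x\prec\x$, and $\z\prec\x$ implies $\z\le\x$. Let $P_\z=P/(U_j:j\notin\z)$.

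\begin{lemma}\label{StandardLemma}
The products $f_{\x,\z}\,u\,f_{\z,\y}$, with $\z\prec\x$, $\z\prec\y$, and $u$ a monomial in the $U_j$ for $j\in\z$, form a basis of $A_0$. There are quotients $\Delta_\z$ of $A_0\Ib_\z$ such that:
\begin{enumerate}
\item $P$ acts on $\Delta_\z$ through $P_\z$, and $\Delta_\z$ is $P_\z$--free on the $f_{\x,\z}$ with $\z\prec\x$;
\item $A_0$ has a filtration by ideals with successive quotients $\Delta_\z\otimes_{P_\z}\Delta_\z^o$, in increasing order of $\z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the \emph{apex} of a nonzero monomial from $\x$ to $\y$ to be the state $\z$ whose $s$th hole $z_s$ is the last free line in the $s$th gap of $\x$, or equivalently of $\y$. The element $f_{\x,\z}$ has one $R_j$ for each $j\in\bigcup_s(z_s,h_s(\x)]$. Likewise $f_{\z,\y}$ has one $L_j$ for each $j\in\bigcup_s(z_s,h_s(\y)]$. Comparing exponents, the monomials with apex $\z$ are exactly the products in the statement.

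Multiplication can only shrink the set of free lines, and a line that stays free stays in the gap with the same index. So multiplication can only move the holes of the apex to the left. Hence the spans $J_{\le\z}$ and $J_{<\z}$ of monomials with apex $\le\z$ and $<\z$ are ideals.

Set $\Delta_\z=A_0\Ib_\z/J_{<\z}\Ib_\z$. We have $\Ib_\z\in J_{\le\z}$, and $U_j\Ib_\z\in J_{<\z}$ for $j\notin\z$. This gives (1). The multiplication map $\Delta_\z\otimes_{P_\z}\Delta_\z^o\to J_{\le\z}/J_{<\z}$ takes a basis to a basis, which gives (2).
\end{proof}

\begin{corollary}\label{SmoothCor}
The kernel of $A_0\Ib_\y\to\Delta_\y$ has a finite filtration by shifts of modules $\Delta_\z$ with $\z<\y$. The bimodule $A_0$ has a finite resolution by finite sums of shifts of the bimodules $A_0\Ib_\x\otimes\Ib_\y A_0$.
\end{corollary}

\begin{proof}
For the first claim, multiply the filtration by $\Ib_\y$. By induction, each $\Delta_\z$ then has a finite resolution by finite sums of shifts of the $A_0\Ib_\x$. The Koszul resolution of the diagonal of $P_\z$ resolves $\Delta_\z\otimes_{P_\z}\Delta_\z^o$ by finitely many shifts of $\Delta_\z\otimes\Delta_\z^o$. Splicing these resolutions gives the second claim.
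\end{proof}

\subsection{Compact objects}

Write $\langle\,\cdot\,\rangle$ for the strictly full triangulated subcategory generated by given objects and their Alexander shifts. We do not close it under summands. The essential image of $\D^b(A)$ in the derived category $\D(A)$ is $\langle Q_\x\rangle_\x$, and $\D_c(A)$ is its thick closure.

\begin{lemma}\label{DevissageLemma}
Let $P'$ be a polynomial ring on finitely many generators of bidegrees $(0,g)$ with $|g|=1$. Let $\Lambda=P'\otimes\Lambda[C_1,\dots,C_r]$, with zero differential and each $C_i$ in homological degree $1$. Then $\D_c(\Lambda)=\langle\Lambda\rangle$.
\end{lemma}

\begin{proof}
Let $M$ be compact and put $\overline M=P'\Lot_\Lambda M$. Then $H(\overline M)$ is finitely generated over $P'$. Take $M$ semifree and filter it by powers of $(C_1,\dots,C_r)$. This filtration is finite, and its $j$th quotient is a sum of Alexander shifts of $\overline M[-j]$. Thus $M=0$ if $\overline M=0$.

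Otherwise, let $p$ be the lowest degree with $H^p(\overline M)\ne0$. The filtration shows that $H^{<p}(M)=0$ and that $N=H^p(M)$ injects into $H^p(\overline M)$.

We claim $N\neq0$. The standard semifree resolution of $P'$ over $\Lambda$ has all its generators in homological degree zero. So $\overline M$ has an exhaustive increasing filtration whose quotients are sums of Alexander shifts of $M$. If $N$ vanished, so would $H^p(\overline M)$.

Truncation gives a map $N[-p]\to M$ in $\D(P')$, and hence a map $\Lambda\otimes_{P'}N[-p]\to M$ in $\D(\Lambda)$. Its source lies in $\langle\Lambda\rangle$ by Hilbert's syzygy theorem. Replacing $M$ by the cone replaces $H^p(\overline M)$ by its proper quotient by $N$, and leaves the other homology groups of $\overline M$ unchanged. Since $P'$ is Noetherian, finitely many steps kill $H^p(\overline M)$. Now induct on the number of nonzero homology groups of $\overline M$.
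\end{proof}

\begin{theorem}[cf. Theorem \ref{IntroA}]\label{CompactThm}
For every choice of $G$ and colors, $\D^b(A)\to\D_c(A)$ is an equivalence.
\end{theorem}

\begin{proof}
We must show that $\langle Q_\x\rangle_\x$ is thick. Put $\Delta^\Sc_\z=\Delta_\z\otimes_P\Kos_\Sc$. Since $\Kos_\Sc$ is free over $P$, Corollary \ref{SmoothCor} gives
\[
\langle Q_\x:\x\le\z\rangle=\langle\Delta^\Sc_\x:\x\le\z\rangle.
\]
We prove by induction on $\z$ that this category is thick. Let $\Uc=\langle Q_\x:\x<\z\rangle$.

For $\x<\z$ we have $\Ib_\x\Delta_\z^\Sc=0$, so $\Hom(\Uc,\langle\Delta^\Sc_\z\rangle)=0$. It follows that
\[
\RHom(\Delta^\Sc_\z,\Delta^\Sc_\z)\simeq\RHom(Q_\z,\Delta^\Sc_\z)=P_\z\otimes_P\Kos_\Sc .
\]
The subalgebra $\Lambda_\z=\F[U_j:j\in\z\setminus\Sc]\otimes\Lambda[C_j:j\in\Sc\setminus\z]$ includes quasi-isomorphically in the right side, and it acts on $\Delta^\Sc_\z$. Hence $\Delta^\Sc_\z\Lot_{\Lambda_\z}-$ is fully faithful on $\D_c(\Lambda_\z)$. Its essential image is thick, because $\D_c(\Lambda_\z)$ is idempotent complete. By \eqref{DegreeEqn} and Lemma \ref{DevissageLemma}, that image is $\langle\Delta^\Sc_\z\rangle$.

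Suppose $M_1\oplus M_2\in\langle\Uc,\Delta^\Sc_\z\rangle$. By orthogonality there is a triangle $N\to M_1\oplus M_2\to N'$ with $N\in\Uc$ and $N'\in\langle\Delta^\Sc_\z\rangle$. On $\Uc$, the functor $\Hom(-,M_i)$ is a summand of $\Hom(-,N)$. Since $\Uc$ is thick, this summand is represented by some $N_i\in\Uc$. The cones of the maps $N_i\to M_i$ have direct sum $N'$, so they lie in $\langle\Delta^\Sc_\z\rangle$. Thus $M_i\in\langle\Uc,\Delta^\Sc_\z\rangle$.
\end{proof}

The rank assertion in Theorem \ref{IntroA} now follows from the computation of $K_0(\D^b(A))$ in \cite[Section 5.3]{Man}.

\section{A completed tensor product}\label{TensorSect}

In this section $A$ is any finite tensor product of algebras $\Ccrl(n,\Sc)$ and their opposites, including $\F$. The results thus apply to bimodules too. Write $A=A_0\otimes\Lambda[C_1,\dots,C_r]$, with $C_i$ of bidegree $(1,-g_i)$. Tensoring the resolutions of Corollary \ref{SmoothCor} gives such a resolution for this $A_0$.

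\subsection{Tame and Laurent modules}

\begin{definition}
A $\Z\times G$--graded vector space $N$ is \emph{tame} if $N^p=0$ for $p\ll0$ and $\bigoplus_{|g|\le\kappa}N^{p,g}$ is finite-dimensional for all $p$ and $\kappa$. It is \emph{Laurent} if moreover $N^p=0$ for $p\gg0$. Let $\D_L(A)\subset\D(A)$ be the thick subcategory of modules with Laurent homology.
\end{definition}

Both classes of spaces are closed under tensor products. A Laurent space has an Euler characteristic $\chi$ in the ring $\Z((G))$ of series $\sum n_gt^g$ having finitely many terms with $|g|\le\kappa$ for each $\kappa$. This gives a ring isomorphism $K_0(\D_L(\F))\cong\Z((G))$. Indeed, every class is a difference of two spaces in homological degree zero, and such a space is determined by $\chi$.

\begin{lemma}\label{TypeDLemma}
A finitely generated Type D structure $M$ over $A$ is tame and lies in $\D_L(A)$.
\end{lemma}

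\begin{proof}
The homological degree of a monomial is at least its total weight on upward lines. So $A$, and hence $M$, is tame. The homology $H(M)$ is finitely generated over the polynomial ring in all the $U_j$. On an upward line, $U_i$ is null-homotopic via $C_i$. So $H(M)$ is finitely generated over the remaining $U_j$, which have homological degree zero.
\end{proof}

\begin{lemma}\label{SmoothLemma}
Let $M$ be a dg $A_0$--module.
\begin{enumerate}
\item In $\D(A_0)$, $M$ is a finite iterated cone of shifts of modules $A_0\Ib_\x\otimes H(\Ib_\y M)$. The list of states and shifts depends only on $A_0$.
\item If $M$ is projective as a graded module, then it is homotopically projective, and hence homotopically flat.
\end{enumerate}
\end{lemma}

\begin{proof}
The bimodule resolution of $A_0$ splits as a complex of right modules. Tensoring it with $M$ gives a finite exact sequence of dg modules ending in $M$. The other terms are finite sums of shifts of the homotopically projective modules $A_0\Ib_\x\otimes\Ib_\y M$. This proves (1). In case (2) the sequence splits as graded modules, so $M$ is built from these terms by cones in the homotopy category.
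\end{proof}

\subsection{The product}

Let $N$ and $M$ be right and left dg $A$--modules, possibly with further commuting actions. On $L=N\otimes_{A_0}M$, the operators $\gamma_i=C_i\otimes1+1\otimes C_i$ are commuting chain maps of square zero. Take variables $\xi_i$ of bidegree $(0,g_i)$. Let $L[[\xi]]$ be the product of the spaces $L\xi^a$ in each bidegree, with differential $\partial+\sum\gamma_i\xi_i$.

\begin{definition}
Let $N\circledast M$ be $L[[\xi]]$, shifted so that the chain map
\[
\nu:N\otimes_AM\to N\circledast M,\qquad u\otimes v\mapsto\gamma_1\cdots\gamma_r(u\otimes v)
\]
has bidegree zero. The \emph{completed tensor product} $N\hot_AM$ is $N\circledast M$, computed after replacing one factor by a model that is homotopically flat over $A_0$.
\end{definition}

\begin{warning}
The ordinary derived tensor product does not preserve Laurent homology. Over $\Lambda[C]$, the Alexander degrees of $\F\Lot\F$ are unbounded below, while $\F\hot\F$ is a shift of $\F[\xi]$.
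\end{warning}

\begin{proposition}\label{TensorProp}
The product $\hot$ is a well-defined biexact functor on derived categories of bimodules, with the following properties.
\begin{enumerate}
\item It preserves Laurent homology.
\item It is associative, up to natural isomorphism, on bimodules with Laurent homology.
\item If $N$ or $M$ is compact over $A$, then $\nu$ induces $N\Lot_AM\cong N\hot_AM$.
\item If $N$ is tame and $M$ is a finitely generated Type D structure over $A$, then $\nu$ induces $N\otimes_AM\cong N\hot_AM$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L[[\xi]]_{\ge j}$ be the subcomplex of $\xi$--degree at least $j$. It is the limit of a tower of surjections. Each term of the tower is a finite iterated cone of copies of $L$, with Alexander degrees raised by amounts $g$ satisfying $|g|\ge j$. The Milnor sequence shows that $L\mapsto L[[\xi]]$ preserves quasi-isomorphisms and boundedness of homology in the homological degree. It also gives the estimate
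\begin{equation}\label{EstimateEqn}
H(L)=0\text{ for }|g|<\kappa\quad\Longrightarrow\quad H(L[[\xi]]_{\ge j})=0\text{ for }|g|<\kappa+j.
\end{equation}
So $\hot$ is well defined. It is biexact because $\circledast$ commutes with cones and shifts.

(1) By Lemma \ref{SmoothLemma}(1), $L=N\Lot_{A_0}M$ has Laurent homology. By \eqref{EstimateEqn}, in any range $|g|\le\kappa$ the homology of $L[[\xi]]$ agrees with that of a finite iterated cone of shifts of $L$.

(2) Let $N'$ be a third factor, multiplied on the left over an algebra $A'$. Choose semifree bimodule models for $N'$ and $M$. Consider the natural map
\[
N'\otimes_{A'_0}\big(L[[\xi]]\big)\longrightarrow\big(N'\otimes_{A'_0}L\big)[[\xi]].
\]
It is an isomorphism modulo $\xi$--degree $\ge j$. By \eqref{EstimateEqn} and Lemma \ref{SmoothLemma}(1), the subcomplexes of $\xi$--degree $\ge j$ on both sides have no homology for $|g|<j-\kappa$, where $\kappa$ is independent of $j$. So the map is a quasi-isomorphism. Hence $N'\hot(N\hot M)$ is naturally isomorphic to the appropriate shift of $(N'\otimes_{A_0'}N\otimes_{A_0}M)[[\xi',\xi]]$. The symmetric argument applies to the other bracketing.

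(3) It suffices to treat $M=A$. Then $L\cong N\otimes\Lambda[\gamma_1,\dots,\gamma_r]$ as a dg module over the exterior algebra. Grade $\Lambda[\gamma]\otimes\F[\xi]$ by $\xi$--degree minus $\gamma$--degree. Its pieces are finite-dimensional complexes, and all are acyclic except the span of $\gamma_1\cdots\gamma_r$. The complex $L[[\xi]]$ is the product of these pieces tensored with $N$.

(4) By Lemma \ref{SmoothLemma}(2), $N\circledast M$ computes $N\hot M$. The space $L$ is tame, so $L[[\xi]]=L[\xi]$ in each bidegree. Filtering by the number of factors $C_i$ on the $M$ side shows that $L$ is free as a graded $\Lambda[\gamma]$--module. Therefore
\[
0\to N\otimes_AM\xrightarrow{\ \nu\ }L\xrightarrow{\sum\gamma_i\xi_i}\bigoplus_iL\xi_i\longrightarrow\cdots
\]
is exact. Its direct sum totalization is acyclic, since the rightmost component of a cycle can be removed by subtracting a boundary.
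\end{proof}

\begin{lemma}\label{ModelLemma}
Every object of $\D_L(A)$ is isomorphic to a tame dg module.
\end{lemma}

\begin{proof}
Take $M$ semifree. By Proposition \ref{TensorProp}(3), $M$ is quasi-isomorphic to a shift of $(A\otimes_{A_0}M)[[\xi]]$. By Lemma \ref{SmoothLemma}, the left $A$--module $A\otimes_{A_0}M$ is homotopy equivalent to a finite iterated cone $Z$ of shifts of modules $Q_\x\otimes H(\Ib_\y M)$. This $Z$ is tame.

Apply the homological perturbation lemma \cite{Cra} to the $A$--linear perturbation $\sum\gamma_i\xi_i$. Its series converge $\xi$--adically. We obtain a differential on $Z[[\xi]]$ making it quasi-isomorphic to $(A\otimes_{A_0}M)[[\xi]]$ as a dg $A$--module. Finally, $Z[[\xi]]=Z[\xi]$ is tame.
\end{proof}

\subsection{Grothendieck groups}

By Lemma \ref{ModelLemma}, $\D_L(A)$ is essentially small. Tensoring with Laurent spaces makes its Grothendieck group a $\Z((G))$--module.

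\begin{theorem}\label{KZeroThm}
The classes $[Q_\x]$ form a basis of $K_0(\D_L(A))$ over $\Z((G))$. The class of a finitely generated Type D structure is the sum of $(-1)^pt^g[Q_\x]$ over its generators, where $(p,g)$ is the bidegree of the generator and $\Ib_\x$ is its idempotent.
\end{theorem}

\begin{proof}
For $M\in\D_L(A)$, filter $A\otimes_{A_0}M$ by powers of $(\gamma_1,\dots,\gamma_r)$. The associated graded module is $M\otimes\Lambda[\gamma]$, so
\[
[A\otimes_{A_0}M]=\prod_i(1-t^{-g_i})\,[M].
\]
The product is a unit of $\Z((G))$. By Lemma \ref{SmoothLemma}, the left side is in the span of the $[Q_\x]$. So these classes span.

Let $S_\x$ be the one-dimensional right module at $\x$. By Proposition \ref{TensorProp}, the map $[M]\mapsto\chi(S_\x\hot M)$ is a $\Z((G))$--linear functional taking $[Q_\y]$ to $\delta_{\x,\y}$. This proves independence. For a finitely generated Type D structure, $S_\x\hot M\cong S_\x\otimes_AM$ has a basis given by the generators with idempotent $\Ib_\x$. This proves the formula.
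\end{proof}

\begin{definition}
For $A=\Ccrl(n,\Sc)$, let $\T(n,\Sc)$ be the full subcategory of $\D_L(A)$ on the objects whose class lies in the $\Z[G]$--span of the $[Q_\x]$.
\end{definition}

\begin{corollary}\label{LatticeCor}
The category $\T(n,\Sc)$ is triangulated and contains all finitely generated Type D structures. The classes $[Q_\x]$ form a basis of $K_0(\T(n,\Sc))$ over $\Z[G]$.
\end{corollary}

\begin{proof}
Let $H$ be a subgroup of the Grothendieck group of an essentially small triangulated category. By Thomason \cite[Theorem 2.1 and Corollary 2.3]{Tho}, the objects with class in $H$ form a dense triangulated subcategory whose Grothendieck group maps isomorphically onto $H$. Combine this with Theorem \ref{KZeroThm}.
\end{proof}

\section{Functors for tangles}\label{TangleSect}

\subsection{Background on the bimodules}\label{InputSect}

We use the following facts from \cite{OSz}. They pass to the truncations defined in \cite[Section 4]{Man} by restricting the incoming algebra.
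\begin{itemize}
\item[(O1)] Each crossing, maximum, or non-terminal minimum $\Gamma$ has a finitely generated, strictly unital DA bimodule $X_\Gamma$. It is graded by $\Z\times H^1(W,\partial W;\frac14\Z)$, where $W$ is the underlying $1$--manifold. For a composite diagram $\Gamma$ without closed components, the box tensor product $X_\Gamma$ is defined and has the same properties \cite[Proposition 3.19]{OSz}.
\item[(O2)] The bimodules on the two sides of each elementary move are equivalent, preserving the gradings \cite[Sections 6 and 11]{OSz}; see also \cite[Section 5.4]{Man}. The moves are the Reidemeister moves, exchanging the heights of distant elementary tangles, cancelling a maximum with a minimum, and passing a strand across a critical point.
\end{itemize}
Any two diagrams of a tangle are related by these moves. Each move replaces a horizontal strip that has no closed components by another such strip.

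The \emph{Kauffman matrix} of $X_\Gamma$ has $(\x,\y)$ entry $\sum(-1)^pt^g$, summed over the bidegrees of generators with left idempotent $\Ib_\x$ and right idempotent $\Ib_\y$. Manion defines modified bases $\{l_\x\}$ of $V^{\otimes\Sc}$ and of Viro's modules \cite[Sections 2.4 and 3.6]{Man}, and proves the following.

\begin{theorem}[{\cite[Sections 3.7 and 6]{Man}}]\label{ManionThm}
Let $\Gamma$ be elementary. With the single grading, the Kauffman matrix of $X_\Gamma$ is the matrix of the Reshetikhin--Turaev map of $\widetilde\Gamma$ in the bases $\{l_\x\}$. With $G=H^1(W,\partial W;\frac14\Z)$, the matrix of Viro's map for $\widetilde\Gamma$ is the Kauffman matrix times $1$, $t^{-g/2}$, or $t^{g/2}$, according as $\Gamma$ is a crossing, a maximum of color $g$, or a minimum of color $g$.
\end{theorem}

\subsection{Comparing the two products}

A DA bimodule $X$ over $(A',A)$ gives an $A_\infty$ bimodule $A'\boxtimes X$. Its bar construction on the right is a dg bimodule, which we denote by $\mathbf M(X)$. As a left $A'$--module, $\mathbf M(X)$ is graded-projective and homotopy equivalent to $A'\boxtimes X$, by the usual contraction of the bar complex. If $X$ is finitely generated, then $\mathbf M(X)$ has Laurent homology by Lemma \ref{TypeDLemma}.

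\begin{proposition}\label{CompareProp}
Let $X$ over $(A',A)$ and $X'$ over $(A'',A')$ be finitely generated, strictly unital DA bimodules, graded as in \textup{(O1)} by $1$--manifolds $W$ and $W'$. Suppose that $W'\cup W$ has no closed components. Then, for any coloring of $W'\cup W$,
\[
\mathbf M(X')\hot_{A'}\mathbf M(X)\cong\mathbf M(X'\boxtimes X)
\]
in the derived category of bimodules.
\end{proposition}

\begin{proof}
Apply Lemma \ref{ModelLemma}, with grading group $H^1(W',\partial W';\frac14\Z)$, to get a tame dg bimodule $N$ representing $\mathbf M(X')$. Quasi-isomorphic $A_\infty$ bimodules are homotopy equivalent \cite[Section 2.4]{LOT}. So $N$ and $A''\boxtimes X'$ are related by homogeneous, strictly unital $A_\infty$ morphisms and homotopies.

We show that $-\boxtimes X$ can be applied to these maps and to the structure maps. Let $f$ be one of them, and fix homogeneous inputs for $f\boxtimes\mathrm{id}_X$. The output is a sum of terms $f(\dots,c_1,\dots,c_j)\otimes y$, where $c_1\otimes\dots\otimes c_j\otimes y$ occurs in an iterate of the structure map of $X$. We may take the $c_i$ to be monomials. Let $w$ be their total weight.

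There are finitely many generators $y$, so the image of $w$ in $H^1(W,\partial W)$ takes finitely many values. The whole term has fixed homological degree and fixed total Alexander degree $|\cdot|$. Since the target of $f$ is tame, the values of $f$ that occur lie in a fixed finite-dimensional graded subspace. Hence, for nonzero terms, the image of $w$ in $H^1(W',\partial W')$ also takes finitely many values.

These two images determine $w$. Indeed, they record the signed sum of the weights at the middle endpoints of each arc of $W$ and of $W'$. As every component of $W'\cup W$ is an arc, we can solve for its weights successively, starting from one end. So $w$ takes finitely many values. By strict unitality, all $c_i$ have positive weight when $j>1$. Thus $j$ is bounded and the sum is finite.

The same bound applies to the terms of the $A_\infty$ relations. We conclude that $N\boxtimes X$ is homotopy equivalent to $A''\boxtimes X'\boxtimes X$.

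Now push the gradings forward by the coloring. Any summand of $N$ with degrees outside $G$ is acyclic and can be discarded. The bar construction of $N\boxtimes X$ is $N\otimes_{A'}\mathbf M(X)$, so it remains to see that
\[
\nu:N\otimes_{A'}\mathbf M(X)\to N\circledast\mathbf M(X)
\]
is a quasi-isomorphism. For this we may forget the right $A$--action and replace $\mathbf M(X)$ by the homotopy equivalent module $A'\boxtimes X$. Then Proposition \ref{TensorProp}(4) applies.
\end{proof}

\subsection{Invariance and decategorification}

\begin{definition}
For a colored diagram $\Gamma=\Gamma_k\cdots\Gamma_1$, written as a composite of elementary tangles, set
\[
\mathbf X_\Gamma=\mathbf M(X_{\Gamma_k})\hot\cdots\hot\mathbf M(X_{\Gamma_1}),\qquad \Phi_\Gamma=\mathbf X_\Gamma\hot-.
\]
Closed components are allowed.
\end{definition}

\begin{theorem}[cf. Theorem \ref{IntroB}]\label{TangleThm}
\mbox{}
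\begin{enumerate}
\item The isomorphism class of $\mathbf X_\Gamma$ is an invariant of the colored oriented tangle, and $\Phi_{\Gamma'\Gamma}\cong\Phi_{\Gamma'}\Phi_\Gamma$.
\item If $\Gamma$ has no closed components, then $\mathbf X_\Gamma\cong\mathbf M(X_\Gamma)$, and $\Phi_\Gamma\cong X_\Gamma\boxtimes-$ on $\D^b$.
\item $\Phi_\Gamma$ is exact and preserves both the categories $\D_L$ and the categories $\T$.
\item With the single grading, identify $[Q_\x]\in K_0(\T(n,\Sc))$ with $l_\x$. Then $[\Phi_\Gamma]$ is the Reshetikhin--Turaev map of $\widetilde\Gamma$.
\item With $G=H^1(W,\partial W;\frac14\Z)$, identify $[Q_\x]$ with $t^{-(g_1+\dots+g_n)/4}\,l_\x$. Then $[\Phi_\Gamma]$ is Viro's map for $\widetilde\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) follows from Propositions \ref{CompareProp} and \ref{TensorProp}(3). Applying (2) and (O2) to the strip in which a move takes place, and using associativity, gives (1).

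By Proposition \ref{TensorProp}, $\Phi_\Gamma$ is an exact functor between the categories $\D_L$, and it is $\Z((G))$--linear on their Grothendieck groups. For elementary $\Gamma$ we have $\Phi_\Gamma(Q_\y)\cong X_\Gamma\boxtimes Q_\y$. So by Theorem \ref{KZeroThm}, the matrix of $[\Phi_\Gamma]$ is the Kauffman matrix. Its entries lie in $\Z[G]$, which proves (3).

Parts (4) and (5) now follow from Theorem \ref{ManionThm} by composition. In (5), the factor $t^{-(g_1+\dots+g_n)/4}$ is unchanged by a crossing. It is multiplied by $t^{-g/2}$ at a maximum of color $g$, and by $t^{g/2}$ at a minimum. It therefore absorbs the scalars in Theorem \ref{ManionThm}.
\end{proof}

\begin{remark}
The hat version of the terminal Type A structure is a sum of modules $S_\x$. By Proposition \ref{TensorProp}(4), its completed and box tensor products with any finitely generated Type D structure agree. So Ozsv\'ath--Szab\'o's knot invariant $\widehat H(K)$ is also computed by a composite of our exact functors.
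\end{remark}

\section{The action of $\Uq$}\label{ActionSect}

From now on $A=\Ccr(n,\Sc)$. Let $A^k$ be the summand for states of size $k$, and let $d=n-|\Sc|$. The tangle bimodules preserve $k-d$.

\subsection{The bimodules $\sE$ and $\sF$}

Define $\varphi:\B(n,\Sc)\to\B(n,\Sc)$, linearly over $\Kos_\Sc$, by
\[
\varphi(\Ib_\x L^aR^b\Ib_\y)=
\begin{cases}
\Ib_{\x\setminus n}L^aR^b\Ib_{\y\setminus n}&n\in\x\cap\y,\\
0&\text{otherwise.}
\end{cases}
\]
Removing $n$ from $\x$ keeps the old gaps and adds the gap $(h_m,n]$, provided $\x$ has a hole. So $\varphi$ is well defined. If $n\in\x$ and $n\notin\y$, then $\alpha_\x\neq\alpha_\y$ at every line of that new gap. Hence $\varphi$ kills products passing through such a state $\y$, and $\varphi$ is multiplicative. It restricts to a surjection $A\to eAe$, where $e=\varphi(1_A)$. For $n\ge1$ we have $e=\sum_{n\notin\x}\Ib_\x$, and for $n=0$ we have $e=0$.

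\begin{definition}[cf. \cite{LM}]
Let $\sE=Ae$, with right action through $\varphi$, and let $\sF=eA$, with left action through $\varphi$. Shift the $(A^k,A^{k+1})$--summand of $\sE$ by $[k-d]$, and the $(A^{k+1},A^k)$--summand of $\sF$ by $[d-k]$. Let $\sJ=\ker(\varphi:A\to A)$. Let $\sK^{-2}$ be the identity bimodule, with the unit of $A^k$ placed in bidegree $(2(k-d),-\sum_j\epsilon_jg_j)$.
\end{definition}

The shifts $[\pm(k-d)]$ cancel in $\sE\sF$ and $\sF\sE$, and they commute with tangle bimodules. We ignore them until Section \ref{RepSect}. Then $\sF=\sE^o$. Also $\sF=\Hom_A(\sE,A)$ is right adjoint to $\sE$.

\begin{lemma}\label{ResolutionLemma}
Suppose $\Sc=\varnothing$. Let $\x$ have holes $0=h_0<\dots<h_m$ with $m\ge1$, and put $\x_i=\x\cup\{h_i\}$. The sequence
\begin{equation}\label{ResolutionEqn}
0\to Q_{\x_m}\to\dots\to Q_{\x_1}\xrightarrow{U_1\cdots U_{h_1}}Q_{\x_1}\to\dots\to Q_{\x_m}\to\sF\Ib_\x\to0
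\end{equation}
is exact. Here the last map is $c\mapsto\varphi(c)f_{\x_m\setminus n,\x}$, the other unlabeled maps are right multiplication by the elements $f_{\x_i,\x_{i\pm1}}$, and weight shifts are suppressed.
\end{lemma}

\begin{proof}
Name the terms $\mathsf L_m,\dots,\mathsf L_1,\mathsf R_1,\dots,\mathsf R_m,\mathsf R_{m+1}$ from left to right. Fix a left idempotent $\Ib_\y$. Put $\alpha=\alpha_\x$ and $\beta=\alpha_\y$. Both are nondecreasing, and $1\le\beta\le m$.

The sequence splits as a direct sum over pairs $a,b\in\Z^n_{\ge0}$ with $b-a=\alpha-\beta$. In one summand, each term is spanned by a single monomial, with exponents
\[
(a,\ b-\mathbf 1_{\alpha>i})\ \text{ for }\mathsf R_i,\qquad (a-\mathbf 1_{\alpha\le i},\ b-\mathbf 1)\ \text{ for }\mathsf L_i .
\]
Such a term is nonzero exactly when its exponents are nonnegative and $\beta^{-1}(s)$ contains a free line for each $1\le s\le m-1$. For $\mathsf R_{m+1}$ we require this for $s=m$ too. The map between two adjacent nonzero terms is an isomorphism. So it suffices to show that either all terms vanish, or exactly two adjacent terms are nonzero.

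Say that line $j$ has type $00$, $01$, or $11$ according to $(a_j,b_j)$. On these lines $\alpha$ equals $\beta$, $\beta+1$, or $\beta$, respectively. Let $T_{00},T_{01},T_{11}$ be the sets of values of $\beta$ on lines of each type. The free lines of $\mathsf R_i$ are those of type $00$ with $\beta\le i$ and those of type $01$ with $\beta\ge i$. The same holds for $\mathsf L_i$, with $11$ in place of $00$.

\emph{Case 1: some $b_j$ is zero.} Take the last such $j$ and put $\rho=\alpha(j)$, so $\rho\le\beta(j)\le m$. All the $\mathsf L_i$, and the $\mathsf R_i$ with $i<\rho$, have a negative exponent. Since $T_{00}\subset[1,\rho]$, the $\mathsf R_i$ with $i>\rho+1$ vanish too.

Both $\mathsf R_\rho$ and $\mathsf R_{\rho+1}$ vanish unless $[1,\rho-1]\subset T_{00}$ and $[\rho+1,m-1]\subset T_{01}$. Given these inclusions,
\[
\mathsf R_{\rho+1}\ne0\iff\rho\in T_{00},\qquad \mathsf R_\rho\ne0\iff\rho\in T_{00}\cup T_{01}\cup\{m\}.
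\]
If $\rho=m$, then $\beta(j)\le\rho$. If $\rho\in T_{01}$, a line with $(\alpha,\beta)=(\rho+1,\rho)$ lies to the right of $j$, so again $\beta(j)\le\rho$. Either way $j$ has type $00$. So the two conditions agree.

\emph{Case 2: all $b_j$ are positive.} Then $T_{00}=\varnothing$, so $\mathsf R_i=0$ for $i\ge2$. Write $\mathsf L_0=\mathsf R_1$; its nonvanishing criterion is that for $\mathsf L_i$ with $i=0$. Let $\lambda$ be the minimum of $m+1$ and the numbers $\alpha(j)$ with $a_j=0$. Then $\lambda\ge2$ and $T_{01}\subset[\lambda-1,m]$. So $\mathsf L_i=0$ for $i\ge\lambda$ and for $i<\lambda-2$.

Both $\mathsf L_{\lambda-2}$ and $\mathsf L_{\lambda-1}$ vanish unless $[1,\lambda-2]\subset T_{11}$ and $[\lambda,m-1]\subset T_{01}$. Given these inclusions,
\[
\mathsf L_{\lambda-2}\ne0\iff\lambda-1\in T_{01}\cup\{m\},\qquad \mathsf L_{\lambda-1}\ne0\iff\lambda-1\in T_{11}\cup T_{01}\cup\{m\}.
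\]
Suppose $\lambda\le m$ and $\lambda-1\in T_{11}$. A line $j$ with $a_j=0$ and $\alpha(j)=\lambda$ then lies to the right of a line with $\alpha=\beta=\lambda-1$. So $\beta(j)\ge\lambda-1$, which forces $b_j=1$ and $\lambda-1\in T_{01}$. Again the two conditions agree.
\end{proof}

Tensoring \eqref{ResolutionEqn} with $\Kos_\Sc$ gives a resolution for every $\Sc$. If $m=0$ then $\sF\Ib_\x=0$. Thus $\sE$ and $\sF$ are compact on both sides, so their completed and derived tensor products with any bimodule agree. We write these products by juxtaposition. The resulting functors preserve $\D_c(A)$ and $\T(n,\Sc)$.

\subsection{The relations}

\begin{theorem}\label{RelationThm}
We have $\sE\sE=0=\sF\sF$. In the derived category of bimodules there are distinguished triangles
\[
\sJ\to A\to\sF\sE\to\sJ[1],\qquad \sE\sF\to\sJ\to\sK^{-2}\to\sE\sF[1].
\]
\end{theorem}

\begin{proof}
The squares vanish because $\varphi(e)=0$. The first triangle comes from $\sF\sE=eAe\cong A/\sJ$. Multiplication gives a map $\sE\sF\to AeA\subset\sJ$. Let $Z$ be its cone. We identify the summand of $Z$ over $A^k$, putting $m=n-k$.

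\emph{Step 1: the left module, for $\Sc=\varnothing$.} We claim that $Z\Ib_\x$ has homology only in degree $-2m$, where it is $Q_\x$ with generator in weight $(1,\dots,1)$. If $m=0$, then $\sE\sF=0$ on this summand and $\sJ=(U_1\cdots U_n)$, as required. For $m\ge1$, compute $\sE\sF\Ib_\x$ by applying $\sE$ to the projective terms of \eqref{ResolutionEqn}.

If $n\notin\x$, only the two end terms survive. Both become $Q_\x$, and the differential is zero. The term in degree zero maps isomorphically to $\sJ\Ib_\x=Q_\x$. The other term gives the claimed homology.

If $n\in\x$, put $\x'=\x\setminus n$. We obtain the middle $2m$ of the $2m+2$ projective terms in the sequence \eqref{ResolutionEqn} for $\x'$. The two omitted terms are copies of $Q_\x$. The multiplication map is the next differential of that sequence. The augmentation $Q_\x\to\sF\Ib_{\x'}$ is $\varphi$, with kernel $\sJ\Ib_\x$. So the claim follows from exactness for $\x'$.

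\emph{Step 2: the bimodule, linearly over $P$.} Write $\bar A=\Ccr(n,\varnothing)$, graded by weight. Since $\bar A$ need not be flat over $P$, replace it by
\[
\widetilde A=\bar A\otimes\F[u_1,\dots,u_n]\otimes\Lambda[\theta_1,\dots,\theta_n],\qquad \partial\theta_j=U_j+u_j .
\]
Here $\theta_j$ has homological degree $-1$, and $P$ acts through the $u_j$. This is a bounded complex of free $P$--modules. Sending $u_j\mapsto U_j$ and $\theta_j\mapsto0$ gives a $P$--linear quasi-isomorphism $\widetilde A\to\bar A$ that commutes with $\varphi$.

Form the analogous cone $\widetilde Z$ over $\widetilde A$, using the bar construction over $P$ for the derived tensor product. It is a dg module over $\widetilde A\otimes_P\widetilde A^{\mathrm{op}}$, an algebra concentrated in nonpositive degrees. By Step 1, its homology $H$ lies in a single degree. By truncation, $\widetilde Z$ is isomorphic to $H$ in the derived category of this algebra.

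The left and right actions of $P$ on $H$ agree. By Step 1, $H$ is free as a left $\bar A^k$--module on a homogeneous element $\eta$ that commutes with the idempotents. Write $\eta c=\vartheta(c)\eta$. Then $\vartheta$ is a $P$--linear algebra endomorphism that preserves weights and fixes idempotents. So it sends each monomial to itself or to zero. For $\z\prec\x$, the product $f_{\x,\z}f_{\z,\x}$ is a nonzero element of $P\Ib_\x$. Hence $\vartheta$ fixes both factors. By Lemma \ref{StandardLemma}, $\vartheta$ is the identity. Thus $\widetilde Z$ is the identity bimodule, with generator in degree $-2m$ and weight $(1,\dots,1)$.

\emph{Step 3: general $\Sc$.} Apply $-\otimes_P\Kos_\Sc$, with each $C_i$ in degree $-1$. This preserves quasi-isomorphisms and takes the bar construction over $P$ to that over $\Kos_\Sc$. Then add $2\sum_{i\in\Sc}w_i$ to all homological degrees. The algebra $\widetilde A$ becomes quasi-isomorphic to $A$, compatibly with $\varphi$, and $\widetilde Z$ becomes $Z$. The generator now has homological degree $-2m+2|\Sc|=2(k-d)$ and Alexander degree $-\sum\epsilon_jg_j$. So $Z\cong\sK^{-2}$.
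\end{proof}

\subsection{Commutation with tangles}\label{MoreInputSect}

We need two further facts from \cite{OSz}. The first concerns the untruncated algebras.
\begin{itemize}
\item[(O3)] The canonical DD bimodule $\Kc$ is invertible, so $X\boxtimes\Kc$ determines the DA bimodule $X$ up to homotopy. The positive crossing bimodule $\Pc^i$ is bounded, with bounded inverse $\Nc^i$. Moreover $\Pc^i\boxtimes\Kc\simeq\Pc_i$ for an explicit DD bimodule $\Pc_i$ \cite[Sections 3--6]{OSz}.

The generators of $\Kc$ are the pairs $(\x,\y)$ of complementary states, all of one type. The generators of $\Pc_i$ have four types. Two types are the complementary pairs with $i\in\x$ and with $i\notin\x$. The other two are the pairs with $\x\cap\y=\{i\}$ whose union has complement $\{i-1\}$ or $\{i+1\}$.

In both bimodules, the degree of a generator depends only on its type. Up to multiplication by idempotents, a coefficient of $\delta^1$ depends only on the types of the two generators. It is a sum of tensor products of two words in the $U_j,C_j,L_j,R_j$. Each word contains at most one letter from $\{L_n,R_n\}$.
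\end{itemize}
For the second fact, add two oppositely oriented points on the left, and let $A'=\Ccr(n+2,\Sc')$. Let $e_1\in A'$ be the sum of the $\Ib_\x$ with $\x\cap\{1,2\}=\{1\}$. Let $\iota:A\to e_1A'e_1$ raise all indices by two and add region $1$ to each state. Put $\omega=C_1U_2$ if $1\in\Sc'$, and $\omega=U_1C_2$ if $2\in\Sc'$.
\begin{itemize}
\item[(O4)] After truncation, the maximum between strands $1$ and $2$ is represented by the dg bimodule $\Omega=(A'e_1,\partial+\omega)$, with $A$ acting through $\iota$ \cite[Section 8]{OSz}. The minimum between strands $1$ and $2$ is represented by $\Omega^o=(e_1A',\partial+\omega)$, up to a grading shift independent of $k$. This is the truncation of the dg model for the minimum in \cite[Section 9.2]{OSz}.
\end{itemize}

\begin{lemma}\label{OmegaLemma}
Put $\zeta=C_1L_2e_1$ if $1\in\Sc'$, and $\zeta=L_2e_1$ otherwise. The map $\psi:A\to\Omega$ given by $\psi(c)=\zeta\iota(c)$ is a quasi-isomorphism of right $A$--modules. It takes $\Ib_\y A$ into $\Ib_{\{2\}\cup(\y+2)}\Omega$.
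\end{lemma}

\begin{proof}
Let $\x'=\{1\}\cup(\x+2)$, whose first gap is $\{1,2\}$. Let $C$ be whichever of $C_1,C_2$ is present. We examine $\Ib_{\y'}\Omega\Ib_{\x'}$ for each state $\y'$.

If $1\in\y'$, this complex has a tensor factor $\F[U_1,U_2]/(U_1U_2)\otimes\Lambda[C]$ with differential $\partial+\omega$. That factor is acyclic, because each of $U_1,U_2$ generates the annihilator of the other.

If $1,2\notin\y'$, then $\{2\}$ is a gap of $\y'$ and line $2$ is never free. So the complex is zero.

If $\y'=\{2\}\cup(\y+2)$, then line $2$ is never free, so line $1$ must be. The complex is
\[
\big(L_2\F[U_2]\otimes\Lambda[C]\big)\otimes\Ib_\y A\Ib_\x .
\]
The homology of the first factor is spanned by $C_1L_2$ when $C=C_1$, and by $L_2$ when $C=C_2$.
\end{proof}

\begin{theorem}\label{CommuteThm}
For every colored oriented tangle $\Gamma$, there are isomorphisms $\sE\mathbf X_\Gamma\cong\mathbf X_\Gamma\sE$ and $\sF\mathbf X_\Gamma\cong\mathbf X_\Gamma\sF$ in the derived category of bimodules.
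\end{theorem}

\begin{proof}
Every tangle has a diagram whose critical points all lie between strands $1$ and $2$. By Theorem \ref{TangleThm}, it suffices to treat these critical points and crossings.

\emph{Crossings.} Let $Z$ be $\Kc$ or $\Pc_i$. Let $\varphi_1Z$ and $\varphi_2Z$ be obtained by applying $\varphi$ on the first and second side. The generators of $\varphi_1Z$ are the pairs $(\x,\y)$, with $n\notin\x\cup\y$, for which $(\x\cup n,\y)$ is a generator of $Z$. Since $i\ne n$, this holds exactly when $(\x,\y\cup n)$ is a generator, and the two have the same type.

A word containing $L_n$ or $R_n$ changes the occupancy of region $n$. So it contributes nothing between surviving generators, on either side. The other words contribute identically to $\varphi_1Z$ and $\varphi_2Z$. Hence $\varphi_1Z=\varphi_2Z$.

Let $[\varphi]$ be the DA bimodule of the homomorphism $\varphi$. Then
\[
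\Pc^i\boxtimes[\varphi]\boxtimes\Kc=\Pc^i\boxtimes\varphi_2\Kc=\varphi_2(\Pc^i\boxtimes\Kc)\simeq\varphi_2\Pc_i=\varphi_1\Pc_i\simeq[\varphi]\boxtimes\Pc^i\boxtimes\Kc .
\]
So $\Pc^i\boxtimes[\varphi]\simeq[\varphi]\boxtimes\Pc^i$. Truncating and applying Proposition \ref{CompareProp} shows that $\sE$ commutes with the positive crossing.

The crossing bimodules are compact on the left, so they are mutually inverse for $\Lot$ as well as for $\hot$. Thus $\sE$ also commutes with the negative crossing. Taking right adjoints gives both statements for $\sF$.

\emph{The maximum.} Use primes for objects attached to $A'$. We have $\varphi'\iota=\iota\varphi$. So both $\sE'\otimes_{A'}\Omega$ and $\Omega\otimes_A\sE$ equal $(A'\iota(e),\partial+\omega)$, with the same actions. These compute the completed products, by Proposition \ref{TensorProp}(4).

For $\sF$, we have $\sF'\Omega=e'\Omega$. Consider the bimodule map
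\[
\Omega\Lot_A\sF\longrightarrow\Omega\otimes_A\sF\longrightarrow e'\Omega,\qquad c'\otimes c\mapsto\varphi'(c')\iota(c).
\]
Suppose $n\ge1$. Precomposing with the quasi-isomorphism $\psi\Lot1:\sF\to\Omega\Lot_A\sF$ gives the restriction $eA\to e'\Omega$ of $\psi$. This is a quasi-isomorphism by Lemma \ref{OmegaLemma}, so the displayed map is one too. If $n=0$, then $\sF=0$ and $e'\Omega$ is acyclic by the same lemma.

\emph{The minimum.} Apply $o$ to the two isomorphisms for the maximum. This reverses products, exchanges $\sE$ with $\sF$, and takes $\Omega$ to $\Omega^o$.
\end{proof}

\subsection{Comparing with representation theory}\label{RepSect}

Use the single grading. Following \cite{Sar} and \cite{Man}, the coproduct is
\[
\Delta(E)=E\otimes K^{-1}+1\otimes E,\qquad \Delta(F)=F\otimes1+K\otimes F.
\]
The element $K$ acts by $q$ on $V$ and by $q^{-1}$ on $V^*$. The vectors $v_1,v_1^*$ are odd, and the nonzero actions on basis vectors are
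\[
Ev_1=v_0,\qquad Fv_0=v_1,\qquad Ev_0^*=-qv_1^*,\qquad Fv_1^*=q^{-1}v_0^*.
\]

Identify $V^{\otimes\Sc}$ with an exterior algebra on $w_1,\dots,w_n$. An increasing wedge product corresponds to the tensor with $v_1$ or $v_0^*$ in the listed places, and $v_0$ or $v_1^*$ elsewhere. Put $\bar w_i=w_i$ for $i\in\Sc$ and $\bar w_i=q^{-1}w_i$ otherwise, and put $\mu_i=-\epsilon_iq^{-\epsilon_i}$. Manion's right modified basis consists of the increasing wedge products $l_\x$ of the vectors
\[
l_i=\bar w_i+\mu_{i+1}\bar w_{i+1}\quad(i<n),\qquad l_n=\bar w_n .
\]
Let $\sigma_i=\epsilon_1+\dots+\epsilon_i$, and let $d_i$ be the number of downward points among the first $i$. Then $K$ acts by $q^{\sigma_n}$. Write $[s]_q=(q^s-q^{-s})/(q-q^{-1})$.

\begin{theorem}\label{ActionThm}
Under the identification $[Q_\x]\leftrightarrow l_\x$, we have $[\sE]=E$ and $[\sF]=(q-q^{-1})K^{-1}F$. Give $\F[\xi]$ the grading in which $\xi^j$ has bidegree $(1,j+(\sigma_n+1)/2)$. Then $\sF\otimes\F[\xi]$ preserves $\T(n,\Sc)$, commutes with all tangle functors, and induces $F$.
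\end{theorem}

\begin{proof}
By the coproduct formulas, $E$ is the odd derivation with $E\bar w_i=(-1)^{d_i}q^{\sigma_i-\sigma_n}$. So $El_i=0$ for $i<n$, and $El_n=(-1)^d$. For $|\x|=k+1$, it follows that $El_\x=(-1)^{k+d}l_{\x\setminus n}$ if $n\in\x$, and $El_\x=0$ otherwise. This equals $[\sE Q_\x]$.

Likewise, $F$ is left multiplication by
\begin{equation}\label{FEqn}
\sum_i(-1)^{d_{i-1}}q^{\sigma_{i-1}}\bar w_i=\sum_i(-1)^{d_i}[\sigma_i]_q\,l_i .
\end{equation}
The equality follows from $[s+1]_q=q^{-1}[s]_q+q^s$ and $[s-1]_q=q[s]_q-q^s$.

We compute $[\sF Q_\x]$ from \eqref{ResolutionEqn}, with $|\x|=k$. The bidegree of $L_j$ or $R_j$ contributes a factor $\mu_j$. With $h=h_i$, the two copies of $Q_{\x_i}$ together contribute
\[
(-1)^{m-i}\Big(\prod_{j>h}\mu_j\Big)\Big(1-\prod_{j\le h}\mu_j^2\Big)
=(-1)^{k-d}(q-q^{-1})q^{-\sigma_n}\cdot(-1)^{d_h+h-i}[\sigma_h]_q .
\]
The shift in the definition of $\sF$ cancels $(-1)^{k-d}$. Since $l_h\wedge l_\x=(-1)^{h-i}l_{\x_i}$, comparison with \eqref{FEqn} gives the formula for $[\sF]$.

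Finally, $\chi(\F[\xi])=-q^{\sigma_n+1}/(1-q^2)=q^{\sigma_n}/(q-q^{-1})$. So $\sF\otimes\F[\xi]$ induces $F$ on $K_0(\D_L(A))$. By \eqref{FEqn}, $F$ preserves the $\Z[q^{\pm1}]$--span of the $l_\x$, so this functor preserves $\T(n,\Sc)$. It commutes with tangle functors by Theorem \ref{CommuteThm}, since $\sigma_n$ is the same at both ends of a tangle.
\end{proof}

\subsection{Direct summands}

We finish by showing that the categories in Theorem \ref{IntroB} cannot be chosen thick.

\begin{proposition}\label{SharpProp}
Use the single grading. Let $\Uc\subset\D_L(A)$ be a thick subcategory that is closed under Alexander shifts and under the tangle functor that adds a split unknot. Then $1-t$ acts surjectively on $K_0(\Uc)$. In particular, $K_0(\Uc)$ is not a nonzero free $\Z[q^{\pm1}]$--module.
\end{proposition}

\begin{proof}
By (O4) and Proposition \ref{TensorProp}(4), the bimodule for adding an unknot is a shift of $\Omega^o\otimes_{A'}\Omega$. The two copies of $\omega$ cancel, leaving
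\[
(e_1A'e_1,\partial)=A\otimes\big(\F[U_1,U_2]/(U_1U_2)\otimes\Lambda[C]\big).
\]
The second factor has homology $\F[U]\oplus\F[U]\omega$, where $U$ is the variable of the downward point and has bidegree $(0,1)$. So if $M\in\Uc$, then $M\otimes\F[U]\in\Uc$. The cone of multiplication by $U$ on this module is $M$. Hence $[M]=(1-t)[M\otimes\F[U]]$.
\end{proof}

\end{document}
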